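\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ee}{\mathcal{E}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Which Pairs $(g,\phi)$ Occur on Polarized Enriques Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an explicit arithmetic criterion for the existence of a polarized
Enriques surface with prescribed genus $g$ and $\phi$-invariant. The gap of
Knutsen and Lopez is the first of about $\sqrt{\phi/2}$ long gaps, and the
last missing genus is located up to $O(\phi^{9/8})$.
\end{abstract}
\maketitle

\section{Introduction}

An ample line bundle $L$ on a complex Enriques surface has a genus $g\geq 2$,
defined by $L^2=2g-2$, and a second invariant
\[ \phi(L)=\min\{E\cdot L \;|\; E>0,\ E^2=0\}, \]
due to Cossec \cite{cossec}. The moduli space of polarized Enriques surfaces
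with invariants $g$ and $\phi$ is denoted by $\Ee_{g,\phi}$. We say that
$(g,\phi)$ \emph{occurs} if this space is not empty. Background on Enriques
surfaces can be found in \cite{cd} and \cite[\S3]{cdgk}.

A pair which occurs satisfies $\phi^2\leq 2g-2$, \cite[Cor.~2.7.1]{cd}, and
Knutsen and Lopez excluded the range $\phi^2<2g-2<\phi^2+\phi-2$,
\cite[Prop.~1.4]{kl}. Ciliberto, Dedieu, Galati and Knutsen treated
$\phi\leq4$ and listed all numerical polarizations with $g\leq 30$,
\cite{cdgk}. The classification of the pairs is recorded as an open problem in
the introduction of \cite{knutsen}. That paper parametrizes the numerical
polarizations by ten integers subject to linear inequalities and a congruence.
As is noted there, this determines the pairs implicitly, through a finite
search for each $g$. It does not say which pairs the search will find.

We answer this question. Given $g\geq2$ and $\phi\geq1$ with
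$\phi^2\leq 2g-2$, write
\begin{equation}\label{eq:lr}
2g-2=\phi^2+\ell\phi-r ,
\end{equation}
where $\ell\geq0$ is as small as possible subject to $r\geq0$, and to $r>0$ if
$\ell$ is odd. We call $\ell$ the \emph{level} and $r$ the \emph{remainder} of
the pair. Then $0\leq r\leq\phi$, and for odd $\ell$ the remainder is even and
smaller than $\phi$. Put
\[ \beta(\ell)=\max\{\tfrac54\ell^2+\ell,\ 2\ell^2-5\ell^{3/2}\}. \]

\begin{theorem}\label{thm:1}
A pair $(g,\phi)$ with $\phi^2\leq2g-2$ occurs exactly in the following
cases:\\
{\bf I } $r\leq\beta(\ell)$.\\
{\bf II } $\beta(\ell)<r\leq2\ell^2$, and there are integers
$0\leq k_i\leq\ell$ with
\begin{equation}\label{eq:k}
2\ell^2-r=k_1(\ell-k_1)+\cdots+k_8(\ell-k_8).
\end{equation}
{\bf III } $(g,\phi)=(46,9)$ or $(406,27)$.

Thus, apart from these two pairs, $\Ee_{g,\phi}$ is empty exactly in the
following cases:\\
{\bf IV-1 } $r>2\ell^2$.\\
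{\bf IV-2 } $\beta(\ell)<r\leq2\ell^2$, and (\ref{eq:k}) has no such solution.
\end{theorem}

The first empty space not detected by \cite{cd,kl} is $\Ee_{56,10}$. For fixed
$\phi$, call an even integer $2g-2\geq\phi^2$ \emph{missing} if $(g,\phi)$ does
not occur.

\begin{theorem}\label{thm:2}
{\rm (a)} For each $\ell\geq1$, all even integers strictly between
$\phi^2+(\ell-1)\phi$ and $\phi^2+\ell\phi-2\ell^2$ are missing.\\
{\rm (b)} No integer $\geq\phi^2+\phi^{3/2}/\sqrt2+\frac32\phi^{5/4}$ is
missing.\\
{\rm (c)} The number of missing integers is
$\phi^{3/2}/(3\sqrt2)+O(\phi^{5/4})$.\\
{\rm (d)} For large $\phi$ the largest missing integer is
\[ \phi^2+\frac{\phi^{3/2}}{\sqrt2}+\frac{\phi^{5/4}}{\sqrt[4]{98}}
+O(\phi^{9/8}). \]
\end{theorem}

The case $\ell=1$ of (a) is the gap of \cite{kl}. Theorem~\ref{thm:max} gives
the largest $\phi$ in genus $g$ up to $O(g^{1/8})$. On a very general Enriques
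surface $\phi(L)$ is the Seshadri constant of $L$, \cite{gk}, so these results
also describe the Seshadri constants which appear in each degree.

In the narrow strip $\beta(\ell)<r\leq2\ell^2$ the answer is a Diophantine
condition, and we do not give a closed formula for it.
Theorem~\ref{thm:cauchy} reduces it to Cauchy's problem of four squares with a
prescribed sum, in integers of size $O(\phi^{1/64})$, and shows that every
instance of that problem arises.

The attainable norms are read off from the inequalities of Vinberg's chamber
\cite{vinberg}, a technique used by Sert\"oz \cite{sertoz} for the odd
unimodular hyperbolic lattice of rank $11$. Gruson and Peskine \cite{gp} used
sums of squares to fill ranges of genera of space curves. All implied
constants below are absolute.

\section{Coordinates in the Enriques Lattice}

The numerical lattice of an Enriques surface is $\Lambda=U\oplus E_8(-1)$. A
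nonzero isotropic class is effective up to sign. On an unnodal surface, in
particular on a general one, a class of positive square is ample up to sign,
see \cite[\S3]{cdgk}. Hence $(g,\phi)$ occurs if and only if some
$h\in\Lambda$ satisfies
\[ h^2=2g-2,\qquad
\min\{\,|h\cdot e| \;:\; 0\neq e\in\Lambda,\ e^2=0\}=\phi . \]

We take $E_8$ to be the set of vectors in $\Zz^8\cup(\frac12+\Zz)^8$ with even
coordinate sum. Elements of $\Lambda$ are written $(a,b,v)$, with square
$2ab-|v|^2$. If $h=(a,b,v)$, and $e=(p,q,w)$ is isotropic, then
\begin{equation}\label{eq:iso}
2ap\,(h\cdot e)=p^2h^2+|pv-aw|^2 .
\end{equation}

The following lemma puts the chamber of \cite{vinberg}, which also underlies
\cite[Thm.~1.3]{knutsen}, in the form that we need.

\begin{lemma}\label{lem:chamber}
The pair $(g,\phi)$ occurs if and only if there are an integer $j\geq0$ and
numbers $x_1,\dots,x_8\in\frac j2+\Zz$ such that
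\begin{gather}
\tfrac j2\geq x_1\geq\cdots\geq x_8\geq0,\qquad x_1+\cdots+x_6\leq\phi,
\label{eq:ch}\\
2g-2=\phi^2+j\phi-\rho,\qquad \rho=x_1^2+\cdots+x_8^2. \label{eq:norm}
\end{gather}
Moreover (\ref{eq:ch}) implies
\begin{equation}\label{eq:rho}
\rho\leq2j^2 \quad\text{and}\quad \rho\leq\tfrac43\phi x_1\leq\tfrac23 j\phi .
\end{equation}
\end{lemma}
\begin{proof}
The first inequality in (\ref{eq:rho}) is clear. The second follows from
$\rho\leq x_1\sum x_i$ and $\sum x_i\leq\frac43(x_1+\cdots+x_6)$.

Suppose that $h$ realizes the pair, and let $f$ be isotropic with
$h\cdot f=\phi$. Then $f$ is primitive. Since $\Lambda$ is even unimodular,
there are isotropic vectors $f'$ with $f\cdot f'=1$, and the orthogonal
complement of $f,f'$ is isomorphic to $E_8(-1)$. In coordinates with
$f'=(1,0,0)$ and $f=(0,1,0)$ we have $h=(\phi,b,v)$, where $b=h\cdot f'$ is
positive, and so $b\geq\phi$.

Choose $f'$ with $b$ minimal. Applying (\ref{eq:iso}) to $e=(1,|w|^2/2,w)$ gives
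$|v-\phi w|\geq|v|$ for all $w\in E_8$. In particular
$\langle v,w\rangle\leq\phi$ for every root $w$. Using the Weyl group of $E_8$
we make $v$ dominant, and then
\[ v_2\geq\cdots\geq v_7\geq|v_8|,\qquad v_1+v_8\geq v_2+\cdots+v_7,\qquad
v_1+v_2\leq\phi . \]
The numbers $x_1=\phi-v_1$, $x_i=|v_i|$ for $i\geq2$, and $j=2x_1+2(b-\phi)$
now satisfy (\ref{eq:ch}) and (\ref{eq:norm}).

Conversely, given $j$ and the $x_i$, set
\[ v=(\phi-x_1,x_2,\dots,x_7,\pm x_8),\qquad b=\phi+\tfrac j2-x_1\geq\phi . \]
For even $j$ the coordinate sum of $v$ is congruent to $\phi+\rho$ modulo $2$,
and this is even by (\ref{eq:norm}). For odd $j$ one of the two signs makes the
sum even. Thus $h=(\phi,b,v)$ lies in $\Lambda$, and $h^2=2g-2$. By
(\ref{eq:rho}) we have $h^2\geq\phi^2$ and
$|v|^2=\phi^2-2\phi x_1+\rho\leq\phi^2$.

We claim that $|v-\phi w|\geq|v|$, that is $2\langle v,w\rangle\leq\phi|w|^2$,
for all $w\in E_8$. For $|w|\geq2$ this follows from $|v|\leq\phi$. If $w$ is
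a root, then $\langle v,w\rangle$ is bounded by one of
\[ \phi-x_1+x_2,\qquad x_2+x_3,\qquad \tfrac12(\phi-x_1+x_2+\cdots+x_8), \]
and each of these is at most $\phi$ by (\ref{eq:ch}). The claim follows.

Let $e=(p,q,w)\neq0$ be isotropic with $p\geq0$. If $p=0$, then $e$ is a
multiple of $f=(0,1,0)$, and $h\cdot f=\phi$. If $p=1$, then (\ref{eq:iso}) and
the claim give $h\cdot e\geq b\geq\phi$. If $p\geq2$, then (\ref{eq:iso}) gives
$h\cdot e\geq h^2/\phi\geq\phi$. So $h$ realizes $(g,\phi)$.
\end{proof}

\section{Three Lemmas on Sums of Squares}

We use the four square theorem, and the theorem that a positive integer
congruent to $3$ modulo $8$ is a sum of three odd squares.

Let $P_m$ be the set of pairs $(K,N)$ for which
\begin{equation}\label{eq:cauchy}
k_1+\cdots+k_m=K,\qquad k_1^2+\cdots+k_m^2=N
\end{equation}
has a solution in nonnegative integers. Such a pair has $N\equiv K\pmod2$. For
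given $K$ the least $N$ comes from the balanced partition, whose parts differ
by at most $1$. Denote this value by $\mu_m(K)$. If $t$ is the least
nonnegative residue of $K$ modulo $m$, then $\mu_m(K)=(K^2+t(m-t))/m$. In
particular
\[ K^2/m\leq\mu_m(K)\leq K^2/m+2\qquad\text{for } m\leq 8. \]

The first lemma is classical. For $m=4$ it is Cauchy's, see \cite{nathanson},
and for more variables see Pall \cite{pall}. We include the short proof.

\begin{lemma}\label{lem:cauchy}
Let $m\geq4$, $K\geq0$ and $N\equiv K\pmod 2$, with $K$ odd if $m=4$. If
$\mu_m(K)\leq N\leq(K+1)^2/(m-1)$, then $(K,N)\in P_m$.
\end{lemma}
\begin{proof}
An integral solution of (\ref{eq:cauchy}) with a negative entry has
$N\geq1+(K+1)^2/(m-1)$. It is therefore enough to find an integral solution,
and for this we use only the lower bound on $N$.

Let $m=4$, and let $K,N$ be any odd integers with $4N>K^2$. Then
$4N-K^2=x^2+y^2+z^2$ with $x,y,z$ odd. Choose the sign of $z$ so that $4$
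divides $K+x+y+z$. The four numbers $\frac14(K\pm x\pm y\pm z)$ with an even
number of minus signs form a solution.

Let $m=5$. We may assume that $N\geq\mu_5(K)+2$, so that $5N-K^2\geq10$. Choose
an integer $k$ with $K-k$ odd and $|k-K/5|\leq1$. Then
\[ 4(N-k^2)-(K-k)^2=\tfrac45(5N-K^2)-5(k-K/5)^2>0, \]
and the case $m=4$ applies to $(K-k,N-k^2)$.

For $m>5$, keep $m-5$ parts of the balanced partition and apply the case $m=5$
to the rest.
\end{proof}

\begin{lemma}\label{lem:range}
Let $5\leq m\leq8$, $K\geq1$ and $N\equiv K\pmod2$. If
$\mu_m(K)\leq N\leq K^2-30K^{3/2}$, then $(K,N)\in P_m$.
\end{lemma}
\begin{proof}
The hypothesis forces $K>900$. Put $s=m-1$. By Lemma~\ref{lem:cauchy} we may
assume that $N>K^2/s$. Consider
\[ u(B)=(K-B)^2+\mu_s(B)\leq\frac{K^2}m+\frac ms\Bigl(B-\frac{sK}m\Bigr)^2+2 .\]
An odd $B$ with $|B-sK/m|\leq1$ has $u(B)\leq K^2/m+4<N$. So there is a least
positive odd $B$ with $u(B)\leq N$, and $B\leq K$. From
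$(K-B)^2\leq K^2-30K^{3/2}$ we get $B\geq15\sqrt K$.

The integer $N'=N-(K-B)^2$ is odd and at least $\mu_s(B)$. Since $N<u(B-2)$,
\[ N'<\frac{B^2}s+4K\leq\frac{B^2}s+\frac{B^2}{42}\leq\frac{B^2}{s-1}. \]
Hence $(B,N')\in P_s$ by Lemma~\ref{lem:cauchy}, and we add the part $K-B$.
\end{proof}

Let $R_\ell$ be the set of sums $x_1^2+\cdots+x_8^2$ with
$x_i\in\frac\ell2+\Zz$ and $|x_i|\leq\frac\ell2$. The substitution
$x_i=\frac\ell2-k_i$ shows that $r\in R_\ell$ if and only if (\ref{eq:k}) is
solvable with $0\leq k_i\leq\ell$. One can then take all $k_i\leq\ell/2$.

Call an integer $r\geq0$ \emph{admissible} for $\ell$ if $\ell$ is even, or if
$r$ is even and positive. The remainder of a pair is admissible for its level.

\begin{lemma}\label{lem:fill}
Every admissible $r\leq\beta(\ell)$ belongs to $R_\ell$.
\end{lemma}
\begin{proof}
We may assume that $\ell\geq1$. Put $s=\ell/2$, and suppose first that
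$r\leq\frac54\ell^2+\ell=5s^2+2s$.

Start from $(0,0,0,0)$ for even $\ell$, or from
$(\frac12,\frac12,\frac12,\frac12)$ for odd $\ell$, and raise one entry at a
time by $1$ until $(s,s,s,s)$ is reached. The sum of the squares increases from
$0$, respectively $1$, to $4s^2$, in steps of at most $2s-1$. For odd $\ell$ it
is always an odd integer. Subtract from $r$ the largest of these sums not
exceeding $r$. What remains is an integer $t$ with
$0\leq t\leq s^2+2s<(s+1)^2$.

For even $\ell$, write $t$ as a sum of four squares. For odd $\ell$ the
integer $t$ is odd, so $4t-1\equiv3\pmod8$ and $4t$ is a sum of four odd
squares. In both cases $t$ is a sum of four squares of elements of $s+\Zz$.
These have absolute value less than $s+1$, hence at most $s$. Thus
$r\in R_\ell$.

In the remaining case $\delta=2\ell^2-r$ satisfies
$5\ell^{3/2}\leq\delta<\frac34\ell^2-\ell$. Put $\delta'=\delta-(\ell-1)$ if
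$\ell$ and $\delta$ are both even, and $\delta'=\delta$ otherwise. Then
$\delta'\equiv\ell+1\pmod2$. Let $B$ be the least positive odd integer with
$B\ell-B^2/4>\delta'$. Both $\ell-1$ and $\ell$ satisfy this inequality, so
$B\leq\ell$. Also $B>\delta'/\ell>5\sqrt\ell-1$.

The integer $N=B\ell-\delta'$ is odd and $4N>B^2$, so $N\geq\mu_4(B)$. By the
minimality of $B$,
\[ 3N\leq\tfrac34(B-2)^2+6\ell\leq(B+1)^2 . \]
Lemma~\ref{lem:cauchy} gives $\delta'=\sum_{i=1}^4k_i(\ell-k_i)$ with
$0\leq k_i\leq B\leq\ell$. Taking $k_5=1$ or $0$, and $k_6=k_7=k_8=0$, solves
(\ref{eq:k}).
\end{proof}

\section{The case when the remainder lies in $R_\ell$}

Let $(g,\phi)$ have level $\ell$ and remainder $r=\sum x_i^2$, where
$x_i\in\frac\ell2+\Zz$ and $\frac\ell2\geq x_1\geq\cdots\geq x_8\geq0$.

If $\ell$ is even, then $\sum x_i\leq\sum x_i^2=r\leq\phi$. If $\ell$ is odd,
then $x_i\leq x_i^2+\frac14$ gives $\sum x_i\leq r+2\leq\phi+1$, while
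$x_7+x_8\geq1$. In both cases $x_1+\cdots+x_6\leq\phi$, and the pair occurs by
Lemma~\ref{lem:chamber} with $j=\ell$.

Together with Lemma~\ref{lem:fill} this settles {\bf I} and {\bf II}.

\section{The case when the remainder does not lie in $R_\ell$}

\subsection{Only two pairs occur}\mbox{}\\
Suppose that $r\notin R_\ell$ and that $(g,\phi)$ occurs. At level $0$ the
remainder is $0\in R_0$, so $\ell\geq1$. Take $j$ and $\rho\in R_j$ from
Lemma~\ref{lem:chamber}. We have $\rho\geq0$, and $\rho>0$ if $j$ is odd, so
$j\geq\ell$. Since $r\notin R_\ell$, in fact $j\geq\ell+1$.

We estimate $\ell\phi-r=j\phi-\rho$ by (\ref{eq:rho}). If $j\geq\phi/3$, it is
at least $j\phi/3\geq\phi^2/9$. If $\ell+1\leq j\leq\phi/3$, it is at least
\[ j\phi-2j^2\geq\min\{(\ell+1)\phi-2(\ell+1)^2,\ \phi^2/9\}, \]
because $t\phi-2t^2$ is concave in $t$. Therefore
\begin{equation}\label{eq:alt}
\phi+r\leq2(\ell+1)^2\qquad\text{or}\qquad\phi^2-9\ell\phi+9r\leq0 .
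\end{equation}

Directly from the definition,
\begin{gather*}
R_1=\{2\},\qquad R_2=\{0,1,\dots,8\},\qquad R_3=\{2,4,\dots,18\},\\
R_4=\{0,1,\dots,26\}\cup\{28,29,32\}.
\end{gather*}
If $\ell=1$, then $\phi>r\geq4$, and both inequalities in (\ref{eq:alt}) fail.

Let $\ell\geq2$, and let $c$ be the least admissible integer outside $R_\ell$.
For $\ell=2,3,4$ we have $c=9,20,27$. For $\ell\geq5$, Lemma~\ref{lem:fill}
gives $c>\frac54\ell^2+\ell$, which exceeds both $(\ell+1)^2$ and $9(\ell-1)$.
Hence
\begin{equation}\label{eq:c}
c\geq\max\{(\ell+1)^2,\ 9(\ell-1)\},
\end{equation}
with equality only for $\ell=2$ and $\ell=4$. As
$\phi\geq r\geq c\geq9\ell/2$, we obtain
\[ \phi+r\geq2c\geq2(\ell+1)^2,\qquad
\phi^2-9\ell\phi+9r\geq c\,(c-9\ell+9)\geq0 . \]
So (\ref{eq:alt}) requires $\phi=r=c$ and equality in (\ref{eq:c}). This leaves
$(\ell,\phi,r)=(2,9,9)$ and $(4,27,27)$, which are the pairs $(46,9)$ and
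$(406,27)$. Cases {\bf IV-1} and {\bf IV-2} follow.

The pair $(6,3)$ has $\ell=1$ and $r=2$, so it is realized by a class $h$ with
$h^2=10$, the Fano polarization. The classes $3h$ and $9h$ realize $(46,9)$ and
$(406,27)$. This gives {\bf III}, and Theorem~\ref{thm:1} is proved.

\subsection{Small levels}\mbox{}\\
Case {\bf IV-2} does not arise for $\ell\leq3$. For $4\leq\ell\leq8$ and
$r>\beta(\ell)$ we have $2\ell^2-r<8(\ell-1)$, so the limit of eight terms in
(\ref{eq:k}) is no restriction. Thus {\bf IV-2} means that $2\ell^2-r$ lies
outside the additive monoid generated by the numbers $k(\ell-k)$.
\begin{center}
\begin{tabular}{c|l|l}
$\ell$ & generators & values of $2\ell^2-r$ in {\bf IV-2}\\ \hline
4 & 3, 4 & 1, 2, 5\\
5 & 4, 6 & 2\\
6 & 5, 8, 9 & 1--4, 6, 7, 11, 12\\
7 & 6, 10, 12 & 2, 4, 8, 14\\
8 & 7, 12, 15, 16 & 1--6, 8--11, 13, 17, 18, 20, 25
\end{tabular}
\end{center}
Since $\beta(\ell)>110$ for $\ell\geq9$, this table decides all pairs with
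$\phi\leq110$.

\section{The Gaps}

\subsection{$\phi$ is fixed}\mbox{}\\
We first sharpen Lemma~\ref{lem:fill} for large $\ell$. Put $\kappa=4/\sqrt7$
and $\psi(t)=2t^2-\kappa t^{3/2}$.

\begin{lemma}\label{lem:sharp}
Let $\ell$ be sufficiently large.\\
{\rm (i)} Every admissible $r\leq\psi(\ell)-200\ell^{5/4}$ belongs to
$R_\ell$.\\
{\rm (ii)} If $\ell$ is even, there are integers $r=\psi(\ell)+O(\ell)$ of both
parities which do not belong to $R_\ell$.
\end{lemma}
\begin{proof}
(i) Put $\delta=2\ell^2-r$. By Lemma~\ref{lem:fill} we may assume that
$\delta<5\ell^{3/2}$. Let $K\geq0$ be the least integer with
$K\equiv\delta\pmod2$ and $K\ell-\mu_8(K)\geq\delta$. Then
\[ \kappa\sqrt\ell+200\ell^{1/4}\leq K\leq6\sqrt\ell\leq\ell . \]
The integer $N=K\ell-\delta$ is at least $\mu_8(K)$. It has the parity of $K$,
because $\delta$ is even when $\ell$ is odd. The minimality of $K$ gives
$N<K^2/8+2\ell+2$, so
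\[ K^2-N>\tfrac78K^2-2\ell-2\geq200\sqrt7\,\ell^{3/4}-2\geq30K^{3/2}. \]
By Lemma~\ref{lem:range}, $(K,N)\in P_8$, and this solves (\ref{eq:k}).

(ii) Let $K$ be the largest integer of the desired parity with
$(K+2)^2-K^2/8+2<2\ell$. Then $K=\kappa\sqrt\ell+O(1)$. Put
$\delta=K\ell-\mu_8(K)+2$. This number equals $\kappa\ell^{3/2}+O(\ell)$, has
the parity of $K$, and satisfies
\begin{equation}\label{eq:between}
K\ell-\mu_8(K)<\delta<(K+2)\ell-(K+2)^2 .
\end{equation}
Suppose that $\delta=\sum k_i(\ell-k_i)$ with $0\leq k_i\leq\ell/2$. Then
$\sum k_i\equiv K\pmod2$. The function $k(\ell-k)$ increases on $[0,\ell/2]$.
If $\sum k_i\leq K$, raising the $k_i$ until their sum is $K$ gives
$\delta\leq K\ell-\mu_8(K)$. If $\sum k_i\geq K+2$, lowering them until their
sum is $K+2$ gives $\delta\geq(K+2)\ell-(K+2)^2$. Both contradict
(\ref{eq:between}), so $2\ell^2-\delta\notin R_\ell$.
\end{proof}

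\begin{proof}[Proof of Theorem~\ref{thm:2}]
(a) These integers have level $\ell$ and $2\ell^2<r<\phi$. The pairs in
{\bf III} have $r=\phi$, so {\bf IV-1} applies.

(b) Here $\ell\geq\sqrt{\phi/2}+\frac32\phi^{1/4}$, and so
$2\ell^2\geq\phi+\sqrt[4]{324}\,\phi^{3/4}$. Either $\phi\leq\frac54\ell^2$, or
$5\ell^{3/2}<5(4\phi/5)^{3/4}=\sqrt[4]{320}\,\phi^{3/4}$. In both cases
$r\leq\phi\leq\beta(\ell)$, and {\bf I} applies.

(c) At a given level $\ell\geq1$ the remainder runs over the integers of one
parity in $[0,\phi]$, except possibly the endpoints. So {\bf IV-1} contributes
\[ \sum_{1\leq\ell<\sqrt{\phi/2}}\Bigl(\frac{\phi-2\ell^2}2+O(1)\Bigr)
=\frac{\phi^{3/2}}{3\sqrt2}+O(\phi). \]
Case {\bf IV-2} requires $\ell<\sqrt\phi$ and contributes $O(\ell^{3/2})$ at
each level, hence $O(\phi^{5/4})$ in all.

(d) Put $\lambda=\sqrt{\phi/2}+(\phi/98)^{1/4}$. Since
$(\phi/98)^{1/4}=\frac\kappa4(\phi/2)^{1/4}$, we have
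$\psi(\lambda)=\phi+O(\sqrt\phi)$. Also $\psi'(t)\geq3t$ for large $t$.

If a missing integer has level $\ell\geq\lambda$, then $\ell<\sqrt\phi$ by
Lemma~\ref{lem:fill}, and $\phi\geq r>\psi(\ell)-200\ell^{5/4}$ by
Lemma~\ref{lem:sharp}. Thus $\psi(\ell)-\psi(\lambda)=O(\phi^{5/8})$ and
$\ell=\lambda+O(\phi^{1/8})$. So all missing integers are at most
$\phi^2+\lambda\phi+O(\phi^{9/8})$.

In the other direction, take an even $\ell$ in $[\lambda-C-2,\lambda-C]$, where
$C$ is a sufficiently large constant. Lemma~\ref{lem:sharp} provides
$r\notin R_\ell$ with $r\equiv\phi\pmod2$ and $0\leq r<\phi$. The even integer
$\phi^2+\ell\phi-r=\phi^2+\lambda\phi+O(\phi)$ has level $\ell$ and remainder
$r$, so it is missing.
\end{proof}

\subsection{$g$ is fixed}\mbox{}\\
Put $n=2g-2$, and let $\phi_{\max}$ be the largest $\phi$ for which $(g,\phi)$
occurs. Let $A$ be the least positive integer for which $D=A^2-4n$ is
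nonnegative and different from $1$.

\begin{theorem}\label{thm:max}
We have $\phi_{\max}=\sqrt n-\frac16\sqrt D+O(n^{1/8})$. In particular
\[ \limsup_{g\to\infty}\frac{\sqrt n-\phi_{\max}}{n^{1/4}}=\frac13 . \]
\end{theorem}
\begin{proof}
We may assume that $n$ is large. Note that $A=2\sqrt n+O(1)$ and
$D\leq4\sqrt n+O(1)$. If $A$ is even, then $4$ divides $D$. If $A$ is odd,
then $D\equiv1\pmod8$ and $D\geq9$.

We claim that $D=j^2+4\rho$ for some $j\geq0$ and $\rho\in R_j$, with
$j\equiv A\pmod2$ and $j=\frac13\sqrt D+O(D^{1/4}+1)$. Every $D$ as above is a
sum of nine squares of nonnegative integers with the parity of $A$: write $D/4$
as four squares, or $D-6$ as three odd squares. For bounded $D$ take $j$ to be
the largest of the nine integers. For large $D$ take the least $j\geq 0$ with
$j\equiv A\pmod2$ and $9j^2-20j^{3/2}\geq D$. Then $\rho=(D-j^2)/4$ is
admissible for $j$ and at most $\beta(j)$, so Lemma~\ref{lem:fill} proves the
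claim.

Set $\phi=(A-j)/2$. Then $n=\phi^2+j\phi-\rho$ and $3j\leq\phi$, so the pair
occurs by Lemma~\ref{lem:chamber}. This is the required lower bound.

Now apply Lemma~\ref{lem:chamber} to $\phi=\phi_{\max}$, with new $j$ and
$\rho$, and put $A'=2\phi+j$. The number $A'^2-4n=j^2+4\rho$ lies in $[0,9j^2]$
and is not $1$. Hence $A'\geq A$ and
\[ 2\phi\leq F(A'),\qquad\text{where } F(t)=t-\tfrac13\sqrt{t^2-4n}. \]
By (\ref{eq:rho}) and the lower bound, $j\leq3(n-\phi^2)/\phi=O(n^{1/4})$. So
$A$ and $A'$ lie in $[2\sqrt n,3\sqrt{n/2}]$, where $F$ decreases. Therefore
$2\phi\leq F(A)=A-\frac13\sqrt D$, which is the upper bound.

The last assertion follows since $D=4k+4$ for $n=k(k+1)$.
\end{proof}

\section{Reduction to Four Squares}

It remains to measure how much arithmetic is left in condition {\bf II}.

\begin{theorem}\label{thm:cauchy}
{\rm (a)} A bounded number of arithmetic operations, comparisons and integer
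square roots either decides whether $(g,\phi)$ occurs, or produces a bounded
list of pairs $(K,N)$ with $K=O(\phi^{1/64})$, such that $(g,\phi)$ occurs if
and only if one of them lies in $P_4$.\\
{\rm (b)} There are polynomials $g(K,N)$ and $\phi(K,N)$ with the following
property. If $K\geq1$, $0\leq N\leq K^2$ and $N\equiv K\pmod2$, then
$\phi(K,N)=O(K^{64})$, and $(g(K,N),\phi(K,N))$ occurs if and only if
$(K,N)\in P_4$.
\end{theorem}
\begin{proof}
(a) By Theorem~\ref{thm:1} we have only to test (\ref{eq:k}) when
$\delta=2\ell^2-r$ satisfies $0\leq\delta<5\ell^{3/2}$ and $\ell<\sqrt\phi$.
The levels $\ell<100$ form a fixed finite table, so let $\ell\geq100$.

A solution with all $k_i\leq\ell/2$ has
$K=\sum k_i\leq2\delta/\ell<10\sqrt\ell$ and
$0\leq K\ell-\delta\leq K^2<100\ell$. At most $100$ integers $K$ satisfy these
inequalities, and they are all smaller than $\ell$. So (\ref{eq:k}) is solvable
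if and only if $(K,K\ell-\delta)\in P_8$ for one of them. Here
$K=O(\phi^{1/4})$.

Next consider the question whether $(K,N)\in P_m$, where $5\leq m\leq8$. It is
trivial if $K=0$, or $N\not\equiv K\pmod2$, or $N<\mu_m(K)$. Otherwise
Lemma~\ref{lem:range} answers it unless $N>K^2-30K^{3/2}$. In that case the
largest part $k$ of any solution satisfies $k\geq N/K>K-30\sqrt K$. Hence
$(K,N)\in P_m$ if and only if $(B,N-(K-B)^2)\in P_{m-1}$ for some $B$ with
\[ 0\leq B\leq K,\qquad B<30\sqrt K,\qquad 0\leq N-(K-B)^2\leq900K . \]
These $B$ form an interval of integers, whose ends are found by taking square
roots. Its length is bounded: for $K\geq3600$ we have $K-B>K/2$, so consecutive
values of $(K-B)^2$ differ by more than $K$. Four such steps lead from $P_8$ to
$P_4$, and from the exponent $\frac14$ to $\frac1{64}$.

(b) Put $k=2K^2+1$. We claim that $(K+k,N+k^2)\in P_{m+1}$ if and only if
$(K,N)\in P_m$. One direction is clear. For the other, let $k'$ be the largest
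part of a solution for $(K+k,N+k^2)$. Since $N+k^2<(k+1)^2$ we have $k'\leq k$,
and $k'\geq k^2/(K+k)\geq k-K$. If $k'<k$, the sum of the squares is at most
$(k-1)^2+(2K)^2<k^2$, which is impossible. So $k'=k$, and the claim follows.

The new pair again satisfies the hypotheses of (b). Applying the construction
four times gives a pair $(K_1,N_1)$ with $K_1=O(K^{16})$, which lies in $P_8$ if
and only if $(K,N)\in P_4$. Define
\[ \ell=4K_1^2+2,\qquad r=2\ell^2-K_1\ell+N_1,\qquad \phi=r+2, \]
and define $g$ by (\ref{eq:lr}), whose right side is even. This pair has level
$\ell\geq6$ and remainder $r$, and $\phi=O(K^{64})$. It occurs if and only if
$r\in R_\ell$.

If $(K_1,N_1)\in P_8$, then (\ref{eq:k}) is solvable. Conversely, take a
solution of (\ref{eq:k}) with all $k_i\leq\ell/2$, and put $K'=\sum k_i$,
$N'=\sum k_i^2$. Then $K'\ell/2\leq K_1\ell-N_1$, so $K'\leq2K_1$, and
\[ |K'-K_1|\,\ell=|N'-N_1|\leq4K_1^2<\ell . \]
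Hence $(K_1,N_1)=(K',N')\in P_8$.
\end{proof}

\end{document}
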